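\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Alexander's conjecture for strong contractions]
{Intersections of congruent balls: Alexander's conjecture for strong
contractions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexander conjectured that the perimeter of an intersection of congruent disks
cannot decrease when the centers are brought closer together. We prove this
inequality, and its analogue for the surface area of an intersection of congruent
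balls in $\R^d$, for all strong (coordinatewise) contractions of the centers. In
particular it holds when the centers are folded along a hyperplane. There is no
restriction on the dimension, the number of balls or their common radius.
The conjecture for arbitrary contractions is not settled here.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $d\geq2$. For a nonempty compact set $X\subset\R^d$ and $r>0$ we set
$$
I_r(X)=\{\zeta\in\R^d:\ |\zeta-x|\leq r\ \text{ for all }x\in X\},
$$
and we denote by $S_r(X)$ the surface area of this convex set. If $I_r(X)$ has no
interior, it is empty or a single point, and $S_r(X)=0$. The index is dropped when
$r=1$.

A configuration $Y=(y_1,\dots,y_N)$ is a \emph{contraction} of
$X=(x_1,\dots,x_N)$ if $|y_i-y_j|\leq|x_i-x_j|$ for all $i,j$. There are two
classical questions about such a pair.
\begin{enumerate}
\item Is $\vol I_r(Y)\geq\vol I_r(X)$?
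\item Is $S_r(Y)\geq S_r(X)$?
\end{enumerate}
The first is the Kneser--Poulsen conjecture for intersections of congruent balls.
It was proved for $d=2$ by Bezdek and Connelly \cite{BC}. The second, for $d=2$,
is the conjecture made by Alexander in 1985, see \cite{A,BCC}.

The second inequality is the stronger one. The coarea formula, applied to
$F(\zeta)=\max_i|\zeta-x_i|$, gives
\begin{equation}\label{coarea}
\vol I_r(X)=\int_0^rS_\rho(X)\,d\rho .
\end{equation}
Moreover, if the same centers are regarded as points of $\R^{d+2}$, the
intersection of the balls has volume $\pi\int_{\R^d}(r^2-F^2)_+$, and hence surface
area $2\pi r\vol I_r(X)$. So (2) in dimension $d+2$ also contains (1) in dimension
$d$. This relation underlies \cite{BC}.

Positive answers to (2) are known in some special situations. The inequality holds
if $X$ can be moved to $Y$ inside $\R^d$ by a piecewise smooth motion during which
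no distance increases. This follows from the variational formula of Csik\'os
\cite{C}, see \cite{BC}. In the plane, Bezdek, Connelly and Csik\'os \cite{BCC}
proved several further cases, among them that of at most four disks. Bezdek and
Nasz\'odi \cite{BN} proved it for uniform contractions of sufficiently many balls,
where every distance in $Y$ is at most every distance between distinct centers of
$X$; see also \cite{B}. For recent progress on (1) with a bounded number of balls
we refer to \cite{WP,ABPR}.

We are concerned with the following class, which was introduced in \cite{BN}.

\begin{definition}
$Y$ is a \emph{strong contraction} of $X$ if, in some orthonormal system of
coordinates,
$$
|y_i^{k}-y_j^{k}|\leq|x_i^{k}-x_j^{k}|\qquad\text{for all $i,j$ and all }k=1,\dots,d .
$$
\end{definition}

The basic example is a \emph{fold}, or one-sided reflection. The centers on one
side of a hyperplane are reflected to the other side, and the remaining centers
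stay where they are. In general a fold cannot be realized by a continuous
contraction in $\R^d$. Bezdek and Nasz\'odi proved the volume inequality (1) for
strong contractions. We prove the surface area inequality.

\begin{theorem}\label{main}
Let $d\geq2$, $N\geq1$ and $r>0$. If $Y$ is a strong contraction of $X$ in $\R^d$,
then
$$
S_r(Y)\geq S_r(X).
$$
In particular, Alexander's conjecture holds for strong contractions of any number
of disks.
\end{theorem}

The theorem can be iterated with a different system of coordinates at each step.
It therefore covers every composition of folds along arbitrary hyperplanes. By
\eqref{coarea} it also sharpens the volume inequality for congruent balls.

\begin{corollary}
If $Y$ is a strong contraction of $X$, then $\vol I_r(Y)-\vol I_r(X)$ is a
nondecreasing function of $r$.
\end{corollary}

The volume inequality can be checked separately on each line parallel to the
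coordinate being changed, and it holds for unequal radii as well. The surface area
inequality fails for a fold of three unequal disks (Example~\ref{unequal}), so a
different argument is needed.

We first add centers on the folding hyperplane, with almost no effect on $I_r(X)$.
They are chosen so that the two halves of $X$ remove disjoint pieces from the
intersection $E$ of the added balls. After the fold these pieces may overlap, and
the overlap is a groove cut into $E$. We must show that the floor of this groove has
no more area than its lid. This is done along the rays of a farthest-point Voronoi
diagram, where it reduces to the inscribed angle theorem. We then pass to double
folds, or crimps, by additivity of surface area. Folds and crimps generate all strong
contractions.

The method relies on the folding hyperplanes being parallel at each step. We do not
obtain (2) for arbitrary contractions, even when $d=2$.

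Section~\ref{hulls} contains a separation property of ball hulls.
Section~\ref{folds} treats a single fold. In Section~\ref{crimps} we treat crimps
and prove Theorem~\ref{main}.

\section{Ball hulls, separation, additivity}\label{hulls}
By scaling, it suffices to prove the theorem for $r=1$. We use three standard
properties of the surface area of compact convex sets, see \cite{S}. It is monotone
under inclusion. It is continuous for the Hausdorff metric, and thus along
decreasing sequences. Finally it is additive:
\begin{equation}\label{add}
|\partial(P\cap Q)|+|\partial(P\cup Q)|=|\partial P|+|\partial Q|
\qquad\text{if $P$, $Q$ and $P\cup Q$ are convex.}
\end{equation}

In this section $X$ is compact and $I(X)$ has nonempty interior. The \emph{ball
hull} of $X$ is
$$
K=I(I(X)),
$$
see \cite{BLNP} for background. It is compact and convex, it contains $X$, and
$I(K)=I(X)$. Since $I(X)$ contains a ball, $K$ lies in a ball of radius less
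than~$1$.

\begin{lemma}\label{separation}
Let $a,b\in K$ lie strictly on opposite sides of a hyperplane $H$. Let
$\zeta\in\R^d$ satisfy
$$
\mu:=\min\{|\zeta-a|,|\zeta-b|\}>1 .
$$
Then there is $m\in K\cap H$ with $|\zeta-m|>\mu$.
\end{lemma}

\begin{proof}
We work in a two-dimensional plane containing $a,b,\zeta$. Since $|a-b|<2$, there
is a unit circle through $a$ and $b$ whose center $c$ lies in the same closed
half-plane, bounded by the line $ab$, as $\zeta$. Let $\Gamma$ be the shorter arc of
this circle from $a$ to $b$.

It is well known that $\Gamma\subset K$, and we recall the reason. Given
$p\in\Gamma$, let $x=(1-t)a+tb$ be the point where the segment $[c,p]$ meets the
chord. For $\eta\in I(X)$,
$$
|\eta-x|^2=(1-t)|\eta-a|^2+t|\eta-b|^2-t(1-t)|a-b|^2
\leq1-t(1-t)|a-b|^2=|c-x|^2 .
$$
Hence $|\eta-p|\leq|c-x|+|x-p|=1$.

Suppose that the minimum of $|\zeta-\cdot|$ on $\Gamma$ is attained at a point
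$p\neq a,b$. Then $\zeta$ lies on the closed ray from $c$ through $p$. By the choice
of $c$, it lies in the triangle $abc$. Every point of this triangle is within
distance $1$ of $a$ or of $b$, which contradicts $\mu>1$. Therefore
$|\zeta-p|>\mu$ for all $p\in\Gamma\setminus\{a,b\}$, and we take
$m\in\Gamma\cap H$.
\end{proof}

\begin{corollary}\label{union}
If a hyperplane $H$ meets $K$ and $H^\pm$ are the closed half-spaces it bounds, then
$$
I(K\cap H)=I(K\cap H^+)\cup I(K\cap H^-).
$$
\end{corollary}

\begin{proof}
The right-hand side is clearly contained in the left-hand side. Suppose that
$\zeta\in I(K\cap H)$ belongs to neither set on the right. Then $\zeta$ is at
distance more than $1$ from some $a\in K\cap H^+$ and some $b\in K\cap H^-$.
Neither point lies on $H$, so Lemma~\ref{separation} gives a contradiction.
\end{proof}

\section{Folds}\label{folds}
We write points of $\R^d$ as $(\xi,z)\in\R^{d-1}\times\R$ and identify
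$H=\{z=0\}$ with $\R^{d-1}$. Let $\sigma(\xi,z)=(\xi,-z)$.

\begin{theorem}\label{foldthm}
Let $X\subset\R^d$ be nonempty and compact, and let
$Y=\{(\xi,|z|):(\xi,z)\in X\}$. Then $S(Y)\geq S(X)$.
\end{theorem}

We first prove this when $H$ already carries enough centers.

\begin{proposition}\label{core}
Let $A,B\subset\{z>0\}$ and $M\subset H$ be nonempty finite sets. Assume that every
$\zeta\in I(M)$ satisfies
\begin{equation}\label{star}
\max_{a\in A}|\zeta-a|<1\qquad\text{or}\qquad\max_{b\in B}|\zeta-\sigma b|<1 .
\end{equation}
Then $S(A\cup B\cup M)\geq S(A\cup\sigma B\cup M)$.
\end{proposition}

\begin{proof}
Set
$$
E=I(M),\qquad P=E\cap I(\sigma A),\qquad Q=E\cap I(\sigma B).
$$
We may assume that $\sigma P\cap Q=I(A\cup\sigma B\cup M)$ has interior points.
The body $E$ is symmetric about $H$, and \eqref{star} gives $E=\sigma P\cup Q$.
By \eqref{add},
$$
S(A\cup\sigma B\cup M)=|\partial P|+|\partial Q|-|\partial E| .
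$$
On the other hand, $P\cap Q$ is the mirror image of $I(A\cup B\cup M)$. So we have
to prove that
$$
\Delta:=|\partial(P\cap Q)|+|\partial E|-|\partial P|-|\partial Q|\geq0 .
$$

\smallskip
\noindent\emph{Step 1. The groove.}
We have $E=\{(\xi,z):\ \xi\in E\cap H,\ |z|\leq\beta(\xi)\}$, where
$$
\beta(\xi)=\min_{m\in M}\sqrt{1-|\xi-m|^2}.
$$
Put $\zeta^\pm(\xi)=(\xi,\pm\beta(\xi))$ and
$$
U=\{\xi\in E\cap H:\ \zeta^+(\xi)\notin P\cup Q\}.
$$
This set is relatively open in $E\cap H$. We claim that
\begin{equation}\label{mirror}
|\zeta^-(\xi)-c|<1\qquad\text{for all }\xi\in\overline U
\text{ and all }c\in\sigma A\cup\sigma B .
\end{equation}
Indeed, for $\xi\in\overline U$ there are $a_0\in A$ and $b_0\in B$ with
$|\zeta^+-\sigma a_0|\geq1$ and $|\zeta^+-\sigma b_0|\geq1$. The first inequality
says that $|\zeta^--a_0|\geq1$. So \eqref{star}, applied to $\zeta^-$, gives
\eqref{mirror} for $c\in\sigma B$. The second inequality and \eqref{star}, applied
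to $\zeta^+$, give $|\zeta^+-a|<1$ for all $a\in A$. This is \eqref{mirror} for
$c\in\sigma A$.

In particular $\zeta^+\neq\zeta^-$, that is $\beta>0$, on $\overline U$. Hence $U$
is open in $H$, and $\overline U$ is a compact subset of the relative interior of
$E\cap H$.

For $c=(\xi_c,-h_c)\in\sigma A\cup\sigma B$ let
$$
\rho_c(\xi)=\sqrt{1-|\xi-\xi_c|^2},\qquad g_c=\rho_c-h_c .
$$
The graph of $g_c$ is the upper half of the unit sphere centered at $c$. By
\eqref{mirror}, these functions are smooth near $\overline U$, and $g_c>-\beta$
there. Define
$$
p=\min_{c\in\sigma A}g_c,\qquad q=\min_{c\in\sigma B}g_c,\qquad g=\max\{p,q\}.
$$
A point of $\overline U$ belongs to $U$ exactly when $g<\beta$. Thus
\begin{equation}\label{gbeta}
-\beta<g<\beta\quad\text{in }U,\qquad g=\beta\quad\text{on }\partial U .
\end{equation}
The groove is the region between the graphs of $g$ and $\beta$ over $U$.

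\smallskip
\noindent\emph{Step 2. A formula for $\Delta$.}
The surface area of a finite intersection of balls is the sum of the areas of the
two graphs that bound it from above and from below. Two locally Lipschitz functions
have the same gradient almost everywhere on the set where they agree. We can
therefore compute $\Delta$ by comparing the vertical chords of the four bodies over
each $\xi\in E\cap H$.

Suppose that $\zeta^+(\xi)\in P$. All the centers defining $P$ lie in $\{z\leq0\}$,
so $\zeta^-(\xi)\in P$ too. Then $P$ has the same chord as $E$, and $P\cap Q$ has
the same chord as $Q$. Such points contribute nothing to $\Delta$. The same holds if
$\zeta^+(\xi)\in Q$.

For $\xi\in U$, the chords of $E$, $P$, $Q$ and $P\cap Q$ all start at height
$-\beta$, by \eqref{mirror}. They end at heights $\beta$, $p$, $q$ and
$\min\{p,q\}$ respectively. Hence $\Delta$ is the area of the graph of $\beta$ over
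$U$ minus the area of the graph of $g$ over $U$.

Choose a Borel map $\xi\mapsto c(\xi)$ with $g(\xi)=g_{c(\xi)}(\xi)$, and put
$\rho(\xi)=\rho_{c(\xi)}(\xi)$. Since $\sqrt{1+|\nabla g_c|^2}=1/\rho_c$, and
likewise for $\beta$, we obtain
\begin{equation}\label{Delta}
\Delta=\int_U\Big(\frac1\beta-\frac1\rho\Big)\,d\xi .
\end{equation}
The integrand is bounded, but it may change sign.

\smallskip
\noindent\emph{Step 3. Reduction to rays.}
The farthest-point Voronoi cells
$$
V_m=\{\xi\in H:\ |\xi-m|\geq|\xi-m'|\ \text{ for all }m'\in M\},\qquad m\in M,
$$
cover $H$ and overlap in null sets. For a unit vector $v\in H$ and $t>0$, the point
$m+tv$ belongs to $V_m$ if and only if
$$
2t\langle v,m'-m\rangle\geq|m'-m|^2\qquad\text{for all }m'\in M .
$$
If this holds for some $t$, it holds for all larger $t$. In polar coordinates
centered at $m$, the part of \eqref{Delta} over $V_m$ is therefore an integral over
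$v$ of expressions
$$
\int_0^\infty w(t)\Big[\mathbf 1_U\Big(\frac1\beta-\frac1\rho\Big)\Big](m+tv)\,dt,
\qquad w(t)=t^{d-2}\,\mathbf 1_{V_m}(m+tv),
$$
with $w$ nonnegative and nondecreasing. When $d=2$, $v$ takes two values.

Write $w=\int_0^\infty\mathbf 1_{\{w>s\}}\,ds$. Each set $\{w>s\}$ is empty or a
half-line on which $m+tv\in V_m$. Up to a point, the part of this half-line where
$m+tv\in U$ is a countable disjoint union of bounded open intervals. The right
endpoint of each interval corresponds to a point of $\partial U$. So it remains to
prove the following.

\smallskip
\noindent{\bf Claim.} \emph{Let $0\leq t_0<t_1$. If $m+tv\in U\cap V_m$ for
$t_0<t<t_1$, and $m+t_1v\in\partial U$, then}
\begin{equation}\label{claim}
\int_{t_0}^{t_1}\frac{dt}{\rho(m+tv)}\leq\int_{t_0}^{t_1}\frac{dt}{\beta(m+tv)} .
\end{equation}

\smallskip
\noindent\emph{Step 4. Inscribed angles.}
We regard all functions as functions of $t\in[t_0,t_1]$, so that
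$\beta(t)=\sqrt{1-t^2}$. Let
$$
o=\zeta^-(m+t_0v)=(m+t_0v,-\beta(t_0)).
$$
For a Lipschitz function $f>-\beta(t_0)$ on $[t_0,t_1]$, define
$$
\vartheta_f(t)=\arctan\frac{t-t_0}{f(t)+\beta(t_0)} .
$$
This is the angle at $o$ between the upward vertical and the point
$\zeta=(m+tv,f(t))$. It is defined for $f=\beta$, $g_c$ and $g$, because $\beta$ is
decreasing and $g_c>-\beta$.

Suppose that the graph of $f$ lies on the upper half of a unit sphere with center
$c=(\xi_c,-h_c)$. Then $f=\rho_c-h_c$ and
$f'=-\langle m+tv-\xi_c,v\rangle/\rho_c$. Consequently
\begin{equation}\label{angle}
2\vartheta_f'
=\frac{2\big(f+\beta(t_0)-(t-t_0)f'\big)}{|\zeta-o|^2}
=\frac{2\langle\zeta-o,\zeta-c\rangle}{\rho_c\,|\zeta-o|^2}
=\frac1{\rho_c}\Big(1+\frac{1-|o-c|^2}{|\zeta-o|^2}\Big).
\end{equation}
For $f=\beta$ the center is $c=m$, and $|o-m|=1$. So $2\vartheta_\beta'=1/\beta$.
For $f=g_c$ we have $|o-c|<1$ by \eqref{mirror}. So
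$2\vartheta_{g_c}'\geq1/\rho_c$, and it follows that $2\vartheta_g'\geq1/\rho$
almost everywhere.

Both $\vartheta_g$ and $\vartheta_\beta$ vanish at $t_0$. They agree at $t_1$ by
\eqref{gbeta}. Hence
$$
\int_{t_0}^{t_1}\frac{dt}{\rho}\leq2\vartheta_g(t_1)=2\vartheta_\beta(t_1)
=\int_{t_0}^{t_1}\frac{dt}{\beta}.
$$
This proves \eqref{claim}, and therefore $\Delta\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{foldthm}]
Take an increasing sequence of finite sets whose union is dense in $X$. The
corresponding intersections, before and after the fold, decrease to $I(X)$ and
$I(Y)$. So we may assume that $X$ is finite. We may also assume that $I(X)$ has
interior points. Write
$$
X=A\cup M_0\cup\sigma B,\qquad Y=A\cup M_0\cup B,
$$
with $A,B\subset\{z>0\}$ and $M_0\subset H$. If $A$ or $B$ is empty, $X$ and $Y$ are
congruent. Otherwise the ball hull $K$ of $X$ contains a point $m_0\in H$.

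Fix $r>1$ and consider the compact set
$$
Z=\Big\{\zeta:\ |\zeta-m_0|\leq r,\quad \max_{a\in A}|\zeta-a|\geq r,\quad
\max_{b\in B}|\zeta-\sigma b|\geq r\Big\}.
$$
By Lemma~\ref{separation}, the open sets $\{\zeta:|\zeta-m|>r\}$ with
$m\in K\cap H$ cover $Z$. Hence there is a finite set $M$ with
$$
M_0\cup\{m_0\}\subset M\subset K\cap H,\qquad I_r(M)\cap Z=\emptyset .
$$
After scaling by $1/r$, the sets $A,B,M$ satisfy \eqref{star}. Also
$I(X)=I(X\cup M)\subset I_r(X\cup M)$, because $M\subset K$. Monotonicity and
Proposition~\ref{core} give
$$
S(X)\leq S_r(X\cup M)\leq S_r(Y\cup M)\leq S_r(Y).
$$
We conclude by letting $r$ decrease to $1$.
\end{proof}

The congruence of the balls was used in Lemma~\ref{separation} and in
\eqref{angle}. It cannot be dropped.

\begin{example}\label{unequal}
Let $\alpha=\pi/4$, and let $\eta>0$ be small. From the unit disk centered at the
origin, cut off by chords the two arcs of half-angle $\alpha$ whose midpoints have
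polar angles $\pi/2\pm(\alpha-\eta)$. The two arcs overlap, and the remaining region
has perimeter
$$
L_Y=2\pi-4\alpha+2\eta+2\sin\alpha+2\cos\alpha\tan(\alpha-\eta).
$$
If one chord is first reflected in the horizontal axis, the arcs are disjoint and
the perimeter is $L_X=2\pi-4\alpha+4\sin\alpha$. For small $\eta$,
$$
L_Y-L_X=2\eta-\frac{2\sin\eta}{\cos(\alpha-\eta)}<0 .
$$
The inequality persists when the two half-planes are replaced by very large disks.
The centers of the first configuration are then obtained from those of the second
by a fold along the horizontal axis, and the perimeter has decreased.
\end{example}

\section{Crimps and strong contractions}\label{crimps}
For $a\in\R$ and $\ep>0$, the \emph{crimp} on $[a,a+\ep]$ is the map
$$
\kappa(z)=\begin{cases}
z&\text{if }z\leq a,\\
2a-z&\text{if }a\leq z\leq a+\ep,\\
z-2\ep&\text{if }z\geq a+\ep.
\end{cases}
$$
The next proposition shows that its two folds can be treated independently.

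\begin{proposition}\label{crimp}
Let $X$ be finite, and suppose that the hyperplanes $\{z=a\}$ and $\{z=a+\ep\}$
both meet its convex hull. If $Y=\{(\xi,\kappa(z)):(\xi,z)\in X\}$, then
$S(Y)\geq S(X)$.
\end{proposition}

\begin{proof}
After a translation we may take $a=\ep$. We may assume that $I(X)$ has interior
points. Cut the ball hull $K$ of $X$ into
$$
K_1=K\cap\{z\leq\ep\},\qquad K_2=K\cap\{\ep\leq z\leq2\ep\},\qquad
K_3=K\cap\{z\geq2\ep\},
$$
and let $M_1=K\cap\{z=\ep\}$ and $M_2=K\cap\{z=2\ep\}$. Let $K_j'$ be the image of
$K_j$ under the crimp. Put $I_j=I(K_j)$ and $J_j=I(K_j')$. By
Corollary~\ref{union},
\begin{equation}\label{two}
I(M_1)=I_1\cup(I_2\cap I_3),\qquad I(M_2)=(I_1\cap I_2)\cup I_3 .
\end{equation}
Now $I_2\subset I(M_1)\cap I(M_2)$, but \eqref{two} alone does not compare $I_2$
with $I_1$ and $I_3$. For this, suppose that $\zeta\notin I_1\cup I_3$. Then $\zeta$
belongs to neither set on the right of the first identity. So
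$\zeta\notin I(M_1)$, and hence $\zeta\notin I_2$. Thus
\begin{equation}\label{before}
I_2\subset I_1\cup I_3 .
\end{equation}

We claim that the same inclusion holds after the crimp:
\begin{equation}\label{after}
J_2\subset J_1\cup J_3 .
\end{equation}
Suppose that $\zeta=(\xi,w)\in J_2\setminus(J_1\cup J_3)$, and let
$\zeta'=(\xi,w+2\ep)$. The crimp is the identity on $K_1\supset M_1$. On
$K_3\supset M_2$ it is the translation that takes $\zeta'$ to $\zeta$. Hence
$$
\zeta\in I(M_1)\setminus I_1,\qquad\zeta'\in I(M_2)\setminus I_3 .
$$
By \eqref{two}, $\zeta\in I_2\cap I_3$ and $\zeta'\in I_1\cap I_2$. The segment
$[\zeta,\zeta']$ lies in $I_2$. By \eqref{before} it is covered by the closed sets
$I_1$ and $I_3$, and it meets both. It therefore contains a point
$$
\zeta^*=(\xi,w^*)\in I_1\cap I_3,\qquad w\leq w^*\leq w+2\ep .
$$

If $w+w^*\geq2\ep$, every point with $z\leq\ep$ is at least as close to $\zeta$ as
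to $\zeta^*$. Then $\zeta\in I_1$. If $w+w^*\leq2\ep$, every point with
$z\geq2\ep$ is at least as close to $\zeta'$ as to $\zeta^*$. Then
$\zeta'\in I_3$. Both conclusions are false, and \eqref{after} follows.

By \eqref{after}, the convex sets $J_1\cap J_2$ and $J_2\cap J_3$ have the convex
union $J_2$. By \eqref{before}, the same holds for the sets $I_j$. Moreover, on each
of $K_1\cup K_2$ and $K_2\cup K_3$ the crimp is a single fold followed by an
isometry. From \eqref{add} and Theorem~\ref{foldthm} we get
\begin{align*}
S(Y)&\geq S(K_1'\cup K_2'\cup K_3')\\
&=S(K_1'\cup K_2')+S(K_2'\cup K_3')-S(K_2')\\
&\geq S(K_1\cup K_2)+S(K_2\cup K_3)-S(K_2)\\
&=S(K)=S(X).\qedhere
\end{align*}
\end{proof}

Call a continuous, piecewise affine function with slopes $\pm1$ and finitely many
breakpoints a \emph{zigzag}. We use a familiar fact about one-dimensional paper
folding, see \cite{ABD}, and include its proof.

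\begin{lemma}\label{zigzag}
Let $\varphi$ be a zigzag on a compact interval $T$ with at least one interior
breakpoint. Then $\varphi=\psi\circ\kappa$, where $\kappa$ is a fold or a crimp with
breakpoints in $T$, and $\psi$ is a zigzag on $\kappa(T)$ with fewer interior
breakpoints than $\varphi$.
\end{lemma}

\begin{proof}
Choose a shortest one among the maximal intervals on which $\varphi$ is affine.

If it is the first or the last interval, let $\kappa$ fold it onto its neighbor,
which is at least as long. Let $\psi$ be the restriction of $\varphi$ to
$\kappa(T)$.

Otherwise, call the interval $[a,a+\ep]$, and let $\kappa$ be the crimp on it. Both
neighboring intervals have length at least $\ep$, so
$$
\varphi(t)=\varphi(2a-t)=\varphi(t+2\ep)\qquad\text{for }a-\ep\leq t\leq a .
$$
We can therefore define $\psi(t)=\varphi(t)$ for $t\leq a$, and
$\psi(t)=\varphi(t+2\ep)$ for $t\geq a-\ep$. Then $\varphi=\psi\circ\kappa$, and
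$\psi$ has two breakpoints fewer than $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r=1$. We pass from $X$ to $Y$ by changing one coordinate at a time. So we may
assume that
$$
x_i=(\xi_i,z_i),\qquad y_i=(\xi_i,z_i'),\qquad|z_i'-z_j'|\leq|z_i-z_j| .
$$
There is a zigzag $\varphi$ on $T=[\min z_i,\max z_i]$ with $\varphi(z_i)=z_i'$ for
all $i$. Indeed, between two consecutive values of $z_i$, the prescribed values can
be joined using at most two pieces of slopes $\pm1$.

We argue by induction on the number of interior breakpoints of $\varphi$. If there
are none, $X$ and $Y$ are congruent. Otherwise write $\varphi=\psi\circ\kappa$ as in
Lemma~\ref{zigzag}, and let $\widetilde X=\{(\xi_i,\kappa(z_i))\}$.
Theorem~\ref{foldthm} or Proposition~\ref{crimp} gives
$S(\widetilde X)\geq S(X)$. The induction hypothesis, applied to $\widetilde X$ and
to the restriction of $\psi$ to the interval spanned by the $\kappa(z_i)$, gives
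$S(Y)\geq S(\widetilde X)$.
\end{proof}

\end{document}
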